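\documentclass[]{iopart}
\usepackage{iopams}

\newcommand{\gt}{\mathfrak{g}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\nn}[1]{|\!|\!| #1 |\!|\!|}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact preservation of the constraints in numerical relativity with a fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Explicit numerical evolutions of the Einstein equations normally violate the constraints at the level of the truncation error. We show that this can be avoided in a spacetime filled with a perfect fluid. In Landau--Lifshitz variables the Hamiltonian and momentum constraints are linear with constant coefficients, no other constraints remain, and the evolution equations are regular for every value of $\Tr K$. Any commuting difference operators, combined with any Runge--Kutta method, preserve all four discrete constraints exactly, while total energy, momentum and baryon number obey discrete conservation laws. For centred differences we prove that the fully discrete, explicit scheme converges to any smooth solution on the three-torus, at arbitrarily high order, under an ordinary Courant condition. No symmetry or smallness is assumed. In vacuum the scheme still converges, but four nonlinear conditions remain. We show that no regular change of variables can make the vacuum constraints linear.
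\end{abstract}

\section{Introduction}

A numerical solution of Maxwell's equations can be made to obey its divergence constraints exactly. The schemes of Yee \cite{yee} and of Evans and Hawley \cite{evans} achieve this with explicit, local updates. In numerical relativity the usual choices are less satisfactory. One either tolerates and damps the violations \cite{z4,damping}, or removes them by solving elliptic equations \cite{fcf,holst}.

Gentle, George, Kheyfets and Miller (GGKM) \cite{ggkm} proposed to absorb all four constraints into the evolution system. Their aim was a formulation in which any discretization would respect the constraints and conserve energy-momentum, leaving only simple subsidiary conditions. Their form of the Hamiltonian constraint is singular where $\Tr K=0$, and they left stability open.

In this paper we reach that aim for the full nonlinear Einstein--Euler equations. We construct an algorithm with the following properties.
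\begin{enumerate}
\item It is explicit and local, and it is regular for every value of $\Tr K$.
\item The discrete Hamiltonian and momentum constraints hold exactly at each grid point and time step. There are no subsidiary constraints.
\item Total energy, total momentum and baryon number are updated in conservation form.
\item The metric, the fluid variables and their derivatives converge at the full order of the discretization, which may be arbitrarily high.
\end{enumerate}
To our knowledge, no earlier scheme for nonlinear general relativity without symmetry has been shown to have (i), (ii) and (iv) together. Convergence is proved for smooth, spatially periodic solutions with positive enthalpy density and sound speed. In vacuum we retain regularity, conservation and convergence, but not (ii).

Section \ref{sec:matter} fixes the matter model, and section \ref{sec:earlier} describes the work on which we build. We derive the formulation in section \ref{sec:form} and discretize it in section \ref{sec:alg}, where the two main theorems are stated. Sections \ref{sec:stab} and \ref{sec:conv} prove stability and convergence. Section \ref{sec:vac} treats the vacuum.

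\section{Constraints in the presence of matter}
\label{sec:matter}

We set $8\pi G=1$ and work on $[0,t_*]\times\mathbb{T}^3$, where $\mathbb{T}^3=\mathbb{R}^3/\mathbb{Z}^3$. The metric $g_{\mu\nu}$ has lapse $N>0$, shift $N^i$ and three-metric $\gamma_{ij}$. We write $\gamma=\det\gamma_{ij}$, $|g|=N^2\gamma$ and $\gt^{\mu\nu}=|g|^{1/2}g^{\mu\nu}$. The Hamiltonian and momentum constraints require the vanishing of
\begin{eqnarray}
{\cal H}&=&R+(\Tr K)^2-K_{ij}K^{ij}-2\rho,\\
{\cal H}_i&=&\nabla_jK^j_{\ i}-\nabla_i\Tr K-S_i .
\end{eqnarray}
They are the time components of the Einstein equations, since
\begin{eqnarray}
2|g|(G^{00}-T^{00})&=&\gamma{\cal H},\nonumber\\
2|g|(G^{0i}-T^{0i})&=&\gamma(2N{\cal H}^i-N^i{\cal H}).
\label{eqn:adm}
\end{eqnarray}

The matter is described by a vector $v$ of primitive variables. It has a symmetric stress tensor $T^{\mu\nu}(\gt,v)$ and a list, possibly empty, of current densities $I^\mu(\gt,v)$. These are smooth functions of their arguments. The field equations are
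\begin{equation}
G^{\mu\nu}=T^{\mu\nu},\qquad \partial_\mu I^\mu=0 .
\label{eqn:field}
\end{equation}
We take $v$ to have four components, plus one for each current, so that the four Jacobians
\begin{equation}
A^\mu=\frac{\partial\,(2|g|T^{\mu\nu},I^\mu)}{\partial v}
\end{equation}
are square matrices. Our only other assumption is that the matter equations are symmetric hyperbolic:
\begin{quote}
(M) There is a smooth matrix $\Sigma(\gt,v)$ such that every $\Sigma A^\mu$ is symmetric and $\Sigma A^0$ is positive definite.
\end{quote}
In particular, $A^0$ is invertible. A cosmological constant can be included in $T^{\mu\nu}$ without changing $A^\mu$.

It is classical that perfect fluids satisfy (M), and we recall why. Here
\begin{equation}
T^{\mu\nu}=(\epsilon+p)U^\mu U^\nu+p\,g^{\mu\nu},\qquad I^\mu=|g|^{1/2}nU^\mu ,
\end{equation}
and $v=(p,s,U_i)$, with $s$ the entropy per baryon. The smooth functions $\epsilon(p,s)$ and $n(p,s)>0$ obey the first law with positive temperature. We require
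\begin{equation}
\epsilon+p>0,\qquad 0<c_s\le1,\qquad \mbox{where}\quad c_s^{-2}=\partial\epsilon/\partial p .
\label{eqn:fluid}
\end{equation}
For a constant metric, $A^\mu\partial_\mu v=0$ are the special relativistic Euler equations. The usual linear combinations of them are
\begin{eqnarray*}
U^\mu\partial_\mu s=0,\qquad
\frac{U^\mu\partial_\mu p}{(\epsilon+p)c_s^2}+\partial_\mu U^\mu=0,\\
(\epsilon+p)U^\mu\partial_\mu U^\nu+(g^{\mu\nu}+U^\mu U^\nu)\partial_\mu p=0 .
\end{eqnarray*}
Multiply these by $\delta s$, $\delta p$ and $\delta U_\nu$, where $U^\nu\delta U_\nu=0$, and add. The result is $\delta v\cdot\Sigma A^\mu\partial_\mu v$, with $\Sigma A^\mu$ the symmetric matrix of the quadratic form
\begin{equation}
U^\mu\left[\delta s^2+\frac{\delta p^2}{(\epsilon+p)c_s^2}
+(\epsilon+p)\,\delta U_\nu\delta U^\nu\right]+2\,\delta p\,\delta U^\mu .
\end{equation}
For $\mu=0$ this form is positive definite, because $c_s\le1$, $g^{00}<0$ and $(\delta U^0)^2\le[g^{00}+(U^0)^2]\,\delta U_\nu\delta U^\nu$. For a barotropic fluid, such as radiation, we simply omit $s$ and $I^\mu$.

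\section{Earlier treatments of the constraints}
\label{sec:earlier}

Bona, Mass\'o and collaborators \cite{bona} use the momentum constraints to evolve
\begin{equation}
V_i=\frac12\gamma^{jk}(\partial_i\gamma_{jk}-\partial_j\gamma_{ik}).
\label{eqn:bm}
\end{equation}
GGKM also use the Hamiltonian constraint, to evolve the conformal factor $\phi=\frac1{12}\ln\gamma$. Their equation can be rearranged as
\begin{equation}
(\partial_t-{\cal L}_N)\phi=-\frac N6\Tr K+\frac{N{\cal H}}{4\Tr K}.
\label{eqn:ggkm}
\end{equation}
The evolved $\Tr K$ is therefore the mean curvature of the computed metric only if ${\cal H}=0$. The nonlinear constraint survives as this consistency condition.

Meier \cite{meier} argued that commuting differences should give a discrete Bianchi identity, and hence exact constraints. His scheme has this property in Riemann normal coordinates, but leaves a truncation error in general coordinates. Di Bartolo, Gambini and Pullin \cite{dgp} obtained exact preservation for linearized gravity. In the nonlinear theory they solve the discrete constraints for the lapse and shift.

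Two works are closest to ours. Olivares \etal \cite{olivares} write the Einstein equations with a superpotential, in a form resembling electrodynamics. They observe that constrained transport could then, in principle, preserve both the constraints and the total energy-momentum. The matter scheme is left unspecified and the implementation is deferred. Oliynyk and Qian \cite{oliynyk} have since discretized that system and shown that certain discrete quantities are conserved.

Daverio, Dirian and Mitsou \cite{ddm} instead solve the constraints algebraically for the energy and momentum of a perfect fluid. The constraints then hold by construction. As they point out, the error reappears as a violation of energy-momentum conservation. They examine stability near a Friedmann solution and leave open the accuracy of the resulting fluid dynamics.

We take the superpotential from the first work, and the use of the fluid's four degrees of freedom from the second. What we add is a closed system in which the constraints and the conservation laws are exact at the same time, together with a proof of nonlinear convergence.

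\section{Energy-momentum conservation: the constraints as linear equations}
\label{sec:form}

We begin with the identity of Landau and Lifshitz \cite{ll,mtw}. Let
\begin{equation}
H^{\mu\alpha\nu\beta}=\gt^{\mu\nu}\gt^{\alpha\beta}-\gt^{\mu\beta}\gt^{\alpha\nu}.
\end{equation}
This array is antisymmetric in each index pair and symmetric under exchange of the pairs. Every Lorentzian metric satisfies
\begin{equation}
\partial_\alpha\partial_\beta H^{\mu\alpha\nu\beta}=2|g|G^{\mu\nu}+\tau^{\mu\nu}(\gt,Z),
\qquad Z_\alpha=\partial_\alpha\gt ,
\label{eqn:ll}
\end{equation}
where $\tau^{\mu\nu}$ is $2|g|$ times the Landau--Lifshitz pseudotensor. It is symmetric, and it is a quadratic form in $Z$ with coefficients smooth in $\gt$. We need nothing more about it. The Einstein equations become
\begin{equation}
\partial_\alpha\partial_\beta H^{\mu\alpha\nu\beta}=\Theta^{\mu\nu},
\qquad \Theta^{\mu\nu}\equiv2|g|T^{\mu\nu}+\tau^{\mu\nu},
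\label{eqn:einstein}
\end{equation}
and antisymmetry gives $\partial_\mu\Theta^{\mu\nu}=0$.

To separate space and time we define
\begin{eqnarray}
Q^{ij}=-H^{0i0j}=\gamma\gamma^{ij},\qquad
B^{ijk}=H^{0ijk}=N^jQ^{ik}-N^kQ^{ij},\\
P^{ij}=\partial_tQ^{ij}+\partial_k(B^{ijk}+B^{jik}).
\label{eqn:P}
\end{eqnarray}
The symmetries give $H^{0ji0}=Q^{ij}$, $H^{i0jk}=-B^{ijk}$, $H^{ikj0}=-B^{jik}$ and $\partial_j\partial_kB^{ijk}=0$. Hence
\begin{eqnarray}
\partial_\alpha\partial_\beta H^{0\alpha0\beta}&=&-\partial_i\partial_jQ^{ij},\nonumber\\
\partial_\alpha\partial_\beta H^{0\alpha i\beta}&=&\partial_jP^{ij},\label{eqn:split}\\
\partial_\alpha\partial_\beta H^{i\alpha j\beta}&=&-\partial_tP^{ij}+\partial_k\partial_lH^{ikjl}.\nonumber
\end{eqnarray}
This calculation uses the commutativity of derivatives, but never the product rule.

We fix the coordinates by the generalized harmonic condition $\partial_\mu\gt^{\mu\nu}=F^\nu(t,x,\gt)$, with $F^\nu$ a prescribed smooth function. Every coordinate system satisfies such a condition \cite{friedrich}. The metric is parametrized by $y=(Q^{ij},\gt^{0\nu})$, because $\gt^{ij}=(\gt^{0i}\gt^{0j}-Q^{ij})/\gt^{00}$. Our unknown is
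\[
u=(y,P^{ij},E,J^i,I),
\]
where $E$, $J^i$ and $I$ stand for $\Theta^{00}$, $\Theta^{0i}$ and $I^0$. The evolution equations are
\begin{eqnarray}
\partial_tQ^{ij}=P^{ij}-\partial_k(B^{ijk}+B^{jik}),\label{eqn:e1}\\
\partial_t\gt^{0\nu}=F^\nu-\partial_i\gt^{i\nu},\label{eqn:e2}\\
\partial_tP^{ij}=\partial_k\partial_lH^{ikjl}-\Theta^{ij},\label{eqn:e3}\\
\partial_tE=-\partial_iJ^i,\qquad
\partial_tJ^i=-\partial_j\Theta^{ij},\qquad
\partial_tI=-\partial_iI^i.\label{eqn:e4}
\end{eqnarray}

The right-hand sides are computed from $u$ as follows. First, $y$ gives $\gt$, $B$, $H$ and $Z_i=\partial_i\gt$. Next, let $Y$ denote the right-hand sides of (\ref{eqn:e1}) and (\ref{eqn:e2}), and set $Z_0=(\partial\gt/\partial y)Y$. Then find $v$ at each point from
\begin{equation}
2|g|T^{0\nu}(\gt,v)+\tau^{0\nu}(\gt,Z)=(E,J^i),\qquad I^0(\gt,v)=I .
\label{eqn:recover}
\end{equation}
Finally, evaluate $\Theta^{ij}$ and $I^i$. Equation (\ref{eqn:recover}) is the usual recovery of primitive variables in relativistic hydrodynamics. Its Jacobian is $A^0$, so its roots are locally unique and smooth. If there are several, we mean the one near the solution under consideration. No step divides by $\Tr K$.

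By (\ref{eqn:split}), the Hamiltonian and momentum constraints now read
\begin{equation}
\cC^0\equiv-\partial_i\partial_jQ^{ij}-E=0,\qquad
\cC^i\equiv\partial_jP^{ij}-J^i=0 .
\label{eqn:lin}
\end{equation}
They are linear in $u$, with constant coefficients.

We have shown that a solution of (\ref{eqn:field}) in the chosen gauge solves (\ref{eqn:e1})--(\ref{eqn:e4}) and (\ref{eqn:lin}). Conversely, (\ref{eqn:e1}) and (\ref{eqn:e2}) give (\ref{eqn:P}), the gauge condition and $Z_0=\partial_t\gt$. Equations (\ref{eqn:e3}), (\ref{eqn:recover}) and (\ref{eqn:lin}) then give all ten of (\ref{eqn:einstein}), and (\ref{eqn:e4}) gives $\partial_\mu I^\mu=0$. The two systems are therefore equivalent. Since (\ref{eqn:recover}) is a locally invertible change of variables between $v$ and $(E,J^i,I)$, no variable is redundant.

There is a direct link with the Bona--Mass\'o vector (\ref{eqn:bm}). Put $W^i=\partial_jQ^{ij}=2\gamma\gamma^{ij}V_j$. Then (\ref{eqn:lin}) becomes
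\begin{equation}
\partial_iW^i=-E,\qquad \partial_tW^i+\partial_k(\partial_jB^{jik})=J^i .
\end{equation}
The expression in parentheses is antisymmetric in $i$ and $k$. Thus the momentum constraint is Amp\`ere's law for $W^i$, and the Hamiltonian constraint is the accompanying Gauss law.

\section{Implementing the constraint-preserving algorithm}
\label{sec:alg}

Let $D_1,D_2,D_3$ be commuting linear operators on grid functions. Replace $\partial_i$ by $D_i$ in (\ref{eqn:e1})--(\ref{eqn:e4}), in $Z_i$ and in (\ref{eqn:lin}), and perform all algebra pointwise. This gives a system of ordinary differential equations $\dot u=\cF(t,u)$. By (\ref{eqn:recover}), the discrete constraints are
\begin{eqnarray}
\cC^0&=&-D_iD_jQ^{ij}-\tau^{00}(\gt,Z)-2|g|T^{00}(\gt,v),\nonumber\\
\cC^i&=&D_jP^{ij}-\tau^{0i}(\gt,Z)-2|g|T^{0i}(\gt,v).
\label{eqn:disc}
\end{eqnarray}
By (\ref{eqn:ll}) and (\ref{eqn:split}), these are direct discretizations of the full nonlinear expressions (\ref{eqn:adm}). We write $X_h$ for the linear space of grid functions $u$ with $\cC^\nu=0$.

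Since the $D_i$ commute, antisymmetry gives
\[
D_iD_jD_k(B^{ijk}+B^{jik})=0,\qquad D_jD_kD_lH^{ikjl}=0 .
\]
Applying the linear maps $\cC^\nu$ to the right-hand sides of the evolution equations, we find that the stress $\Theta^{ij}$ cancels and
\begin{equation}
\cC^0(\cF(t,u))=-D_i\,\cC^i(u),\qquad \cC^i(\cF(t,u))=0 .
\label{eqn:prop}
\end{equation}
Each stage of a Runge--Kutta step, and its end result, is the starting value plus a linear combination of values of $\cF$. If the starting value lies in $X_h$, the second identity shows that $\cC^i$ vanishes at every stage and at the end. The first then shows the same for $\cC^0$. We have proved the following.

\begin{theorem}
\label{thm:exact}
Take any commuting linear operators $D_i$ and any Runge--Kutta method. If the constraints (\ref{eqn:disc}) vanish initially, they vanish at every grid point, stage and step for which the scheme is defined.
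\end{theorem}

The same proof allows $\Theta^{ij}$ to be replaced by any symmetric numerical flux, provided that it is used in both (\ref{eqn:e3}) and (\ref{eqn:e4}). It also allows a linear filter which commutes with the $D_i$ and is applied equally to all components of $u$.

Exact constraints do not by themselves imply convergence, so we now specialize. On a uniform periodic grid of spacing $h$ we take centred differences
\begin{equation}
D_if(x)=\frac1h\sum_{r=1}^{r_*}w_r\,[f(x+rh{\bf e}_i)-f(x-rh{\bf e}_i)],
\end{equation}
accurate to order $2\ell\ge2$. Let $d_*=\max_\theta|2\sum_rw_r\sin r\theta|$, so that $D_i$ has norm at most $d_*/h$.

In time we use an explicit Runge--Kutta method of order $q\ge2$ with nodes in $[0,1]$. Its stability polynomial $\varphi$ must satisfy $|\varphi({\rm i}\omega)|\le1$ for $|\omega|\le\omega_0$, with some $\omega_0>0$. The classical fourth-order method has $\omega_0=2\sqrt2$. Such methods exist with arbitrarily high order (compare \cite{kreiss}). Indeed, extrapolation of Euler's method gives order $q$ with $\varphi(z)=\sum_{j\le q}z^j/j!$, and when four divides $q$,
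\[
|\varphi({\rm i}\omega)|^2=1-\frac{2(q+1)}{(q+2)!}\,\omega^{q+2}+O(\omega^{q+4}).
\]

After each step we allow Kreiss--Oliger dissipation, $u\mapsto(1-\Delta t\,\Omega)u$, where
\begin{equation}
\Omega=\frac\sigma h\sum_i\left(-\frac{h^2}4D_i^+D_i^-\right)^{\ell+1},\qquad \sigma\ge0,
\end{equation}
and $D_i^\pm$ are the one-sided differences. The choice $\sigma=0$ is permitted. Both $D_i$ and $\Omega$ are differences of local fluxes, so the complete updates of $E$, $J^i$ and $I$ are in conservation form.

Errors are measured in the discrete Sobolev norms
\[
\|f\|_m^2=h^3\sum_x\sum_{|{\bf a}|\le m}|(D^+)^{\bf a}f(x)|^2 ,
\]
where ${\bf a}$ is a multi-index. For an increment $e=(\delta y,\delta P,\delta E,\delta J,\delta I)$ of $u$ we put
\begin{equation}
\hat e=(e,D_1\delta y,D_2\delta y,D_3\delta y),\qquad \nn{e}=\|\hat e\|_m .
\end{equation}

Let $\bar u$ be a smooth solution of (\ref{eqn:e1})--(\ref{eqn:e4}) and (\ref{eqn:lin}) on $[0,t_*]\times\mathbb{T}^3$, with matter variables $\bar v$. Define $\tilde u(t)\in X_h$ by sampling $\bar y$, $\bar P$ and $\bar I$ on the grid and setting
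\begin{equation}
\tilde E=-D_iD_j\bar Q^{ij},\qquad \tilde J^i=D_j\bar P^{ij}.
\label{eqn:data}
\end{equation}
The numerical solution starts from $u_h(0)=\tilde u(0)$. Thus no discrete elliptic problem is solved even at the initial time. Finally, let $\lambda_i$ be the largest characteristic speed in the direction $x^i$. This is the maximum over the solution of $|N^i|+N\sqrt{\gamma^{ii}}$ and of the spectral radius of $(A^0)^{-1}A^i$.

\begin{theorem}
\label{thm:conv}
Let the matter satisfy (M); for example, let it be a perfect fluid obeying (\ref{eqn:fluid}). Fix an integer $m\ge3$ and a Courant number $\kappa>0$ with
\begin{equation}
\kappa\,d_*(\lambda_1+\lambda_2+\lambda_3)<\omega_0,\qquad 3\sigma\kappa\le2 .
\label{eqn:cfl}
\end{equation}
There are constants $h_0>0$ and $C$ such that, for $h\le h_0$ and $\Delta t\le\kappa h$, the numerical solution exists at all time levels $t\le t_*$. It satisfies the discrete constraints $\cC^\nu=0$ exactly, and
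\begin{equation}
\nn{u_h(t)-\bar u(t)}+\|v_h(t)-\bar v(t)\|_m\le C\,(h^{2\ell}+\Delta t^{\,q}).
\label{eqn:rate}
\end{equation}
\end{theorem}

Since $m$ is arbitrary, the fields and each of their difference quotients converge uniformly at this rate. The next two sections give the proof. We follow Strang's strategy \cite{strang} of deducing nonlinear convergence from the stability of the linearized scheme. From now on $C$ denotes constants independent of $h$, $\Delta t$ and $t$.

\section{Stability: the Bianchi identity on the grid}
\label{sec:stab}

The difficulty lies in the matter equations (\ref{eqn:e4}). They contain the divergence of $\tau^{\mu\nu}$, and hence second differences of the metric, which the wave energy does not control. We shall show that these terms are of lower order on $X_h$. This is the step which uses the exact constraints.

We first need an algebraic identity. Let $X_{\alpha\beta}=(X^{\mu\nu}_{\alpha\beta})$ be an array symmetric in each index pair, and put
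\begin{equation}
\cP^{\mu\nu}(X)=\gt^{\alpha\beta}X^{\mu\nu}_{\alpha\beta}+\gt^{\mu\nu}X^{\alpha\beta}_{\alpha\beta}
-\gt^{\mu\beta}X^{\alpha\nu}_{\alpha\beta}-\gt^{\alpha\nu}X^{\mu\beta}_{\alpha\beta}.
\label{eqn:principal}
\end{equation}
By (\ref{eqn:ll}), the second-derivative part of $2|g|G^{\mu\nu}$ is $\cP^{\mu\nu}(\partial\partial\gt)$. Taking the divergence of (\ref{eqn:ll}) and using the contracted Bianchi identity, we obtain for every metric
\begin{equation}
\partial_\mu\tau^{\mu\nu}=2|g|\,\Lambda^\nu_{\alpha\beta}G^{\alpha\beta},\qquad
\Lambda^\nu_{\alpha\beta}(\gt,Z)=\Gamma^\nu_{\alpha\beta}-\delta^\nu_\alpha\Gamma^\mu_{\mu\beta}.
\end{equation}
The value of $\gt$ and its first and second derivatives at a point can be chosen freely. The terms linear in the second derivatives must therefore agree:
\begin{equation}
\frac{\partial\tau^{\mu\nu}}{\partial Z_\alpha}\cdot X_{\mu\alpha}
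=\Lambda^\nu_{\alpha\beta}\,\cP^{\alpha\beta}(X)
\label{eqn:key}
\end{equation}
for all $\gt$, $Z$ and $X$. Being algebraic, this identity also holds when $Z$ and $X$ are built from commuting differences.

Next we need a substitute for the product rule. A {\em coefficient} is a smooth, possibly matrix-valued, function $b(t,x,h)$ on $[0,t_*]\times\mathbb{T}^3\times[0,h_0]$. If ${\bf r}$ is a fixed integer vector, then
\[
\frac{b(x+h{\bf r})-b(x)}h=\int_0^1r^i\partial_ib(x+\theta h{\bf r})\,{\rm d}\theta
\]
is again a coefficient. Hence $\tilde u$, and the quantities $\gt$, $Z$ and $v$ computed from it, are coefficients when $h_0$ is small. At $h=0$ they take their exact values.

An operator has {\em order zero} if it is a fixed finite sum of terms $b\,{\sf S}_{\bf r}$, where ${\sf S}_{\bf r}$ translates by $h{\bf r}$. These operators are closed under products. By the last formula, the commutator of one of them with $D_i$, $D_i^+$ or $\Omega$ again has order zero. The same is true of its commutator with $D_0\equiv\partial_t$. In particular, operators of order zero are bounded in $\|\cdot\|_m$, uniformly in $t$ and $h$.

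Now let $L(t)=\partial_u\cF(t,\tilde u(t))$. Differentiating (\ref{eqn:prop}) shows that $L$ maps $X_h$ into itself. Let $e(t)\in X_h$ solve $\dot e=Le$. For a quantity $f$ computed from $u$ we write $\delta f=\partial_uf(t,\tilde u)\,e$, and we abbreviate $\psi=\delta\gt$. All coefficients below are evaluated on $\tilde u$.

The derivation of (\ref{eqn:split}) applies unchanged to $\delta H$ and the commuting operators $D_\mu$. Since $e\in X_h$, we obtain all ten linearized Einstein equations, as well as the gauge condition and the conservation laws:
\begin{eqnarray}
D_\alpha D_\beta\,\delta H^{\mu\alpha\nu\beta}=\delta\Theta^{\mu\nu},\qquad
D_\mu\psi^{\mu\nu}=\delta F^\nu,\label{eqn:l1}\\
D_\mu\delta\Theta^{\mu\nu}=0,\qquad D_\mu\delta I^\mu=0 .\label{eqn:l2}
\end{eqnarray}
Here $\delta H$, $\delta F$ and $\delta y$ are coefficients times $\psi$. Also $\delta Z_i=D_i\psi$, while the definition of $Z_0$ gives
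\[
\delta Z_0=D_0\psi+\frac{\partial^2\gt}{\partial y^2}\left(\delta y,\;Y(t,\tilde u)-\partial_t\bar y\right).
\]
Consequently, for certain coefficients $b$ and $b'$,
\begin{eqnarray}
\delta\Theta^{\mu\nu}&=&2|g|\frac{\partial T^{\mu\nu}}{\partial v}\delta v
+\frac{\partial\tau^{\mu\nu}}{\partial Z_\alpha}\cdot D_\alpha\psi+b^{\mu\nu}\psi,\nonumber\\
\delta I^\mu&=&\frac{\partial I^\mu}{\partial v}\delta v+b'^\mu\psi .
\label{eqn:dtheta}
\end{eqnarray}

Write $f\approx f'$ when $f-f'$ is a sum of operators of order zero applied to $\psi$, $D_\mu\psi$ and $\delta v$. For any coefficient $b$,
\[
[D_\alpha D_\beta,b]=[D_\alpha,b]D_\beta+[D_\beta,b]D_\alpha+[D_\alpha,[D_\beta,b]],
\]
and so $D_\alpha D_\beta(b\psi)\approx bD_\alpha D_\beta\psi$. By (\ref{eqn:dtheta}), $\delta\Theta^{\mu\nu}\approx0$. With $X_{\alpha\beta}=D_\alpha D_\beta\psi$, the first equation in (\ref{eqn:l1}) therefore gives
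\begin{equation}
\cP^{\mu\nu}(X)\approx0\qquad\mbox{for all }\mu,\nu .
\label{eqn:ten}
\end{equation}
Applying $D_\beta$ to the second gives $X^{\alpha\nu}_{\alpha\beta}\approx0$. This removes the last three terms of (\ref{eqn:principal}) and leaves a wave equation,
\begin{equation}
\gt^{\alpha\beta}D_\alpha D_\beta\psi\approx0 .
\label{eqn:wave}
\end{equation}

Now insert (\ref{eqn:dtheta}) into (\ref{eqn:l2}) and commute $D_\mu$ past the coefficients. The only terms containing second differences of $\psi$ are $(\partial\tau^{\mu\nu}/\partial Z_\alpha)\cdot X_{\mu\alpha}$. By (\ref{eqn:key}) and (\ref{eqn:ten}), these are $\approx0$. What remains is
\begin{equation}
A^\mu D_\mu\delta v\approx0 .
\label{eqn:euler}
\end{equation}
The gravitational and matter equations have decoupled at leading order.

To write (\ref{eqn:wave}) in first-order form, put $\chi_i=D_i\psi$ and $\chi_0=D_0\psi-N^iD_i\psi$. Then
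\begin{eqnarray}
D_0\psi\approx0,\qquad (D_0-N^kD_k)\chi_i\approx D_i\chi_0,\nonumber\\
(D_0-N^kD_k)\chi_0\approx N^2\gamma^{ij}D_i\chi_j .
\label{eqn:first}
\end{eqnarray}
Using positive matrix square roots, define
\[
\zeta=\left(\psi,\;\chi_0,\;(N^2\gamma^{ij})^{1/2}(\chi_1,\chi_2,\chi_3),\;(\Sigma A^0)^{1/2}\delta v\right).
\]
Equations (\ref{eqn:euler}) and (\ref{eqn:first}) become
\begin{equation}
\partial_t\zeta=-M^iD_i\zeta+{\cal K}\zeta ,
\label{eqn:sym}
\end{equation}
where ${\cal K}$ has order zero and, by (M), the coefficients $M^i$ are symmetric. The eigenvalues of $M^i$ are $0$, $-N^i$, $-N^i\pm N\sqrt{\gamma^{ii}}$ and those of $(A^0)^{-1}A^i$. Its norm is thus at most $\lambda_i+Ch$.

The variable $\zeta$ is equivalent to $\hat e$. The linearizations of (\ref{eqn:e1}), (\ref{eqn:e2}) and (\ref{eqn:recover}) express $D_0\psi$ and $\delta v$ in terms of $\hat e$. Hence $\zeta=\cR(t)\hat e$, with $\cR$ of order zero. Conversely, $\psi$ and $D_\mu\psi$ determine $\delta y$ and $D_\mu\delta y$. Equation (\ref{eqn:e1}) then determines $\delta P$, and (\ref{eqn:dtheta}) determines $\delta E$, $\delta J$ and $\delta I$. Hence $\hat e=\cR'(t)\zeta$, with $\cR'$ of order zero.

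It follows that $|e|_t=\|\cR(t)\hat e\|_m$ is a Hilbert norm on $X_h$. We denote its inner product by $\langle\cdot,\cdot\rangle_t$. Since $\partial_t\cR$ also has order zero,
\begin{equation}
C^{-1}\nn{e}\le|e|_t\le C\nn{e},\qquad |e|_{t'}\le(1+C|t'-t|)\,|e|_t .
\label{eqn:equiv}
\end{equation}

Every element of $X_h$ is the value at time $t$ of a solution of $\dot e=Le$. So (\ref{eqn:sym}) shows, for all $e\in X_h$, that
\[
\cR\,\widehat{Le}=-M^iD_i\zeta+\left({\cal K}-(\partial_t\cR)\cR'\right)\zeta .
\]
Apply $(D^+)^{\bf a}$ with $|{\bf a}|\le m$. Since $D_i$ is an operator of order zero times $D_i^+$, the commutators are controlled by $\|\zeta\|_m$. The result is therefore $-M^iD_i(D^+)^{\bf a}\zeta$ plus a term whose $\|\cdot\|_0$ norm is at most $C\|\zeta\|_m$.

In the $\|\cdot\|_0$ inner product, $D_i$ is skew and $M^i$ is symmetric. Thus $2(f,M^iD_if)=-(f,[D_i,M^i]f)$, which is bounded by $C\|f\|_0^2$. Summing over ${\bf a}$, we arrive at the stability estimates
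\begin{equation}
|\langle e,Le\rangle_t|\le C|e|_t^2,\qquad
|Le|_t\le\left(\frac{d_*}h\sum_i\lambda_i+C\right)|e|_t
\label{eqn:stab}
\end{equation}
for all $e\in X_h$.

\section{Convergence of the nonlinear algorithm}
\label{sec:conv}

It remains to bound the nonlinear terms, to estimate one time step, and to sum the local errors.

\subsection*{Nonlinear terms}

For $m\ge2$, trigonometric interpolation is bounded from $\|\cdot\|_m$ to $H^m(\mathbb{T}^3)$, and sampling is bounded in the opposite direction. Both bounds are uniform in $h$; the second follows from the aliasing formula, since $2m>3$. The usual Sobolev and Moser inequalities therefore carry over to the grid. For $m\ge3$ they give $\max|f|\le C\|f\|_m$ and
\begin{equation}
\|ff'\|_m\le C\left(\|f\|_m\|f'\|_{m-1}+\|f\|_{m-1}\|f'\|_m\right).
\label{eqn:product}
\end{equation}
They also show that, for smooth $\Phi$, the map $f\mapsto\Phi(f)$ takes bounded sets to bounded sets.

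The last statement also holds for the norm $\|f\|_{m,D}=\|f\|_m+\sum_i\|D_if\|_m$. To see this, put $f_{\bf r}={\sf S}_{\bf r}f-f$. By Taylor's formula, $D_i\Phi(f)-\Phi'(f)D_if$ is a finite sum of terms
\[
h^{-1}\,\Phi_2(f,{\sf S}_{\bf r}f)(f_{\bf r},f_{\bf r}),
\]
where $\Phi_2$ is a smooth function with values in bilinear forms. Since $\|f_{\bf r}\|_m\le2\|f\|_m$ and $\|f_{\bf r}\|_{m-1}\le Ch\|f\|_m$, these terms are bounded by (\ref{eqn:product}).

Taking $\Phi$ to be a product and rescaling shows that multiplication is bounded in $\|\cdot\|_{m,D}$. Hence all derivatives of $f\mapsto\Phi(f)$ are bounded on bounded sets, in either norm. Dependence of $\Phi$ on $t$ and $x$ is included by adjoining $t$, $\cos2\pi x^i$ and $\sin2\pi x^i$ to $f$. A function defined only near the exact solution is extended with a cutoff.

Consider now the region $\nn{u-\bar u(t)}\le\varepsilon$, with $\varepsilon$ small and fixed. There $\gt$, $B$, $H$ and $F$, together with their derivatives in $(t,u)$, are bounded in $\|\cdot\|_{m,D}$. Hence $Y$, $Z$ and $D_lH^{ikjl}$, with their derivatives, are bounded in $\|\cdot\|_m$.

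The data in (\ref{eqn:recover}) are then uniformly within $C(\varepsilon+h^{2\ell})$ of their exact values. By the implicit function theorem $v$ is defined, and $v$, $\Theta^{ij}$ and $I^i$ obey the same bounds in $\|\cdot\|_m$. Each component of $(\cF,D_iY)$ is obtained from these quantities and $J^i$ by at most one further difference. In the operator norms associated with $\nn{\cdot}$, we conclude that
\begin{equation}
\|\partial_u\cF\|+\|\partial_u^2\cF\|+\|\partial_t\partial_u\cF\|\le C/h .
\label{eqn:bounds}
\end{equation}

\subsection*{One time step}

Let $\Psi_t$ denote the step from $t$ to $t+\Delta t$, including the filter. Suppose that $u\in X_h$ and $\nn{u-\tilde u(t)}\le h$.

At the stage times $t_j$ we have $\nn{\cF(t_j,\tilde u(t))}\le C$, because $\tilde u$ is smooth. Using (\ref{eqn:bounds}) and $\Delta t\le\kappa h$, induction over the stages shows that the stage values satisfy
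\[
\nn{u_{(j)}-\tilde u(t)}\le Ch,\qquad \nn{\cF(t_j,u_{(j)})}\le C .
\]
The step is thus defined for small $h$. By (\ref{eqn:bounds}), the stage Jacobians $L_j=\partial_u\cF(t_j,u_{(j)})$ satisfy $\|L_j-L(t)\|\le C$.

The derivative of the Runge--Kutta step is a fixed noncommutative polynomial in the uniformly bounded operators $\Delta t\,L_j$. It equals $\varphi(\Delta t\,L)$ when every $L_j$ is replaced by $L=L(t)$. It therefore differs from $\varphi(\Delta t\,L)$ by $O(\Delta t)$.

On $X_h$, split $L=L_{\rm s}+L_{\rm a}$ into its symmetric and skew parts with respect to $\langle\cdot,\cdot\rangle_t$. By (\ref{eqn:stab}), $L_{\rm s}$ is uniformly bounded, so $\varphi(\Delta t\,L)=\varphi(\Delta t\,L_{\rm a})+O(\Delta t)$. By (\ref{eqn:stab}) and (\ref{eqn:cfl}), the norm of $\Delta t\,L_{\rm a}$ is at most $\omega_0$ for small $h$. The spectral theorem then shows that $\varphi(\Delta t\,L_{\rm a})$ has norm at most one.

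The filter preserves $X_h$. It is a contraction in $\|\cdot\|_m$, because $3\sigma\kappa\le2$. Since $[\cR,\Omega]$ has order zero, the filter increases $|\cdot|_t$ by a factor of at most $1+C\Delta t$.

We now integrate the derivative of $\Psi_t$ along the segment from $\tilde u(t)$ to $u$, which lies in the linear space $X_h$. With (\ref{eqn:equiv}), this gives
\begin{equation}
|\Psi_t(u)-\Psi_t(\tilde u(t))|_{t+\Delta t}\le(1+C\Delta t)\,|u-\tilde u(t)|_t .
\label{eqn:step}
\end{equation}

\subsection*{Accumulation of errors}

The operators $D_i$ and $\Omega$ can be applied at every $x\in\mathbb{T}^3$. On smooth functions of $x$, $h$ and further parameters, both $D_i-\partial_i$ and $\Omega$ produce $h^{2\ell}$ times a smooth function. The local error
\[
\varrho(t,x,h,\Delta t)=\Psi_t(\tilde u(t))-\tilde u(t+\Delta t)
\]
is built from finitely many such operations and smooth pointwise functions. It is therefore smooth for small $h$ and $\Delta t$, and $\varrho=\varrho|_{h=0}+h^{2\ell}\varrho_1$ with $\varrho_1$ smooth. Since $\varrho$ vanishes at $\Delta t=0$, so does $\varrho_1$.

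The term $\varrho|_{h=0}$ is the local error of the Runge--Kutta method applied to the differential equations themselves. Its Taylor coefficients in $\Delta t$ vanish through order $q$ by the order conditions, whose derivation uses only the chain rule. Hence
\begin{equation}
\nn{\varrho}\le C\Delta t\,(h^{2\ell}+\Delta t^{\,q}).
\label{eqn:local}
\end{equation}

Put $e(t)=u_h(t)-\tilde u(t)$. Then $e(0)=0$, and $e(t)\in X_h$ by theorem \ref{thm:exact} and the remark on filters which follows it. As long as $\nn{e(t)}\le h$, the next step is defined, and (\ref{eqn:step}) and (\ref{eqn:local}) give
\[
|e(t+\Delta t)|_{t+\Delta t}\le(1+C\Delta t)\,|e(t)|_t+C\Delta t\,(h^{2\ell}+\Delta t^{\,q}).
\]
Iterating, we obtain $\nn{e}\le C(h^{2\ell}+\Delta t^{\,q})$ at the new time level, with one constant for all $t\le t_*$. This bound is $O(h^2)$, and so is less than $h$ when $h_0$ is small. The induction therefore continues up to $t_*$.

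Finally, $\tilde u$ and the matter variables recovered from it differ from $\bar u$ and $\bar v$ by $h^{2\ell}$ times smooth functions. We showed above that $u\mapsto v$ is uniformly Lipschitz from $\nn{\cdot}$ to $\|\cdot\|_m$. This proves (\ref{eqn:rate}), and with it theorem \ref{thm:conv}.

\section{Constraints in vacuum}
\label{sec:vac}

When $\epsilon+p=0$, equation (\ref{eqn:recover}) no longer determines a fluid state. We can instead close the system with an artificial medium which represents the constraint violation, as suggested in \cite{ddm}. With $\hat n^\mu$ the unit normal to the slices, take $v=(\rho,S^i)$, $S^0=0$ and
\begin{equation}
T^{\mu\nu}=\rho\,(g^{\mu\nu}+2\hat n^\mu\hat n^\nu)+\hat n^\mu S^\nu+S^\mu\hat n^\nu .
\end{equation}
For a constant metric its conservation laws are
\[
\hat n^\mu\partial_\mu\rho+\partial_iS^i=0,\qquad
\hat n^\mu\partial_\mu S^i+\gamma^{ij}\partial_j\rho=0 .
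\]
Multiplying these by $\delta\rho$ and $\gamma_{ik}\delta S^k$ shows that (M) holds for every $v$, including $v=0$.

Theorem \ref{thm:conv} therefore applies to every smooth vacuum solution, whatever the value of $\Tr K$. The linear constraints (\ref{eqn:lin}) remain exact. The four vacuum conditions $\rho=S^i=0$, equivalently $(E,J^i)=\tau^{0\nu}$, hold only to $O(h^{2\ell}+\Delta t^{\,q})$.

One might hope that other variables would make all the vacuum constraints linear. The linearization instability of Brill and Deser \cite{brill} and Moncrief \cite{moncrief} rules this out. We give a direct argument in the form needed here.

Let $d_0=(\delta_{ij},K_{ij})$ be Kasner data on $\mathbb{T}^3$, with $K_{ij}$ constant, diagonal and nonzero. Such data have $\Tr K\ne0$, and they come arbitrarily close to the static flat torus. Suppose that the constraints of some formulation define a $C^1$ submanifold ${\cal Z}$ of a Banach space, for instance a closed linear subspace. Suppose also that a $C^1$ map $\Pi$ assigns vacuum data $(\gamma_{ij},K_{ij})\in C^2\times C^1$ to each point of ${\cal Z}$, with $\Pi(z_0)=d_0$. {\em Then some smooth family of vacuum data through $d_0$ is not the image of any $C^1$ curve in ${\cal Z}$ through $z_0$.} The formulation thus either omits solutions or is singular at $d_0$.

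To prove this, let $\varpi^{ij}=\sqrt\gamma\,(K^{ij}-\gamma^{ij}\Tr K)$. Integrating the momentum constraint against the vector field $\partial_1$ gives $\int\varpi^{ij}\partial_1\gamma_{ij}\,{\rm d}^3x=0$. Because $d_0$ is constant, we may subtract its values from both $\varpi$ and $\gamma$ in this integral. Hence the tangent at $d_0$ to any $C^1$ curve of vacuum data satisfies
\begin{equation}
\int\dot\varpi^{ij}\,\partial_1\dot\gamma_{ij}\,{\rm d}^3x=0 .
\label{eqn:taub}
\end{equation}

Consider data depending only on $x=x^1$, of the form
\[
\gamma_{ij}={\rm diag}(1,{\rm e}^{2\beta},{\rm e}^{-2\beta}),\qquad
K^i_{\ j}={\rm diag}(k_1,\,k_++k_-,\,k_+-k_-).
\]
Here $R=-2\beta'^2$, and the vacuum constraints reduce to
\begin{equation}
k_+'+k_-\beta'=0,\qquad 2k_1k_+=\beta'^2+k_-^2-k_+^2 .
\end{equation}
Let $\bar k_\pm$ be the values for $d_0$. We can label the axes so that $\bar k_+\ne0$, and the second equation then determines $k_1$. The first is solved by each of the two families
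\begin{eqnarray*}
\beta=\eta\sin2\pi x,\qquad k_-=\bar k_-,\qquad k_+=\bar k_+-\bar k_-\beta,\\
\beta=0,\qquad k_-=\bar k_-+\eta\cos2\pi x,\qquad k_+=\bar k_+ ,
\end{eqnarray*}
where $\eta$ is a small parameter.

If both families lifted to $C^1$ curves through $z_0$, the sum of their tangents would be tangent to a third curve in ${\cal Z}$. Its image would satisfy (\ref{eqn:taub}). The first family has $\dot\gamma_{22}=-\dot\gamma_{33}=2\sin2\pi x$ and satisfies (\ref{eqn:taub}) by itself. The second has $\dot\gamma_{ij}=0$ and $\dot\varpi^{22}-\dot\varpi^{33}=2\cos2\pi x$. For their sum the integral is therefore
\[
\int_0^1 8\pi\cos^2(2\pi x)\,{\rm d}x=4\pi\ne0,
\]
which is a contradiction.

In particular, the subsidiary conditions of GGKM, $\det\tilde g_{ij}=1$ and $\Phi_i=\partial_i\phi$, define a smooth manifold. They cannot by themselves replace the vacuum constraints, even on slices of constant nonzero $\Tr K$. This agrees with what we found in (\ref{eqn:ggkm}).

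\section{Discussion}

In a spacetime filled with fluid, the Einstein constraints can be treated in the same way as Gauss's law in a charge-conserving code. The Landau--Lifshitz variables make the constraints linear, and the fluid supplies the four degrees of freedom which allow $E$ and $J^i$ to be independent unknowns. Exactness is also an ingredient of the stability proof. It provides all ten equations (\ref{eqn:ten}), through which the Bianchi identity removes the second derivatives of the metric from the fluid equations.

As with constrained transport in magnetohydrodynamics, one particular discretization of the constraints is exact, namely (\ref{eqn:disc}). Any other consistent finite-difference version converges to zero by theorem \ref{thm:conv}. Rounding errors in the constraints can be cleared after each step by resetting $E=-D_iD_jQ^{ij}$ and $J^i=D_jP^{ij}$, which changes nothing in exact arithmetic. The algorithm may thus be read either as a conservative free evolution or as an elimination of the fluid in the sense of \cite{ddm}. In these variables the two coincide, so the trade between constraint error and conservation error noted there disappears.

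The convergence theorem has definite limits. It concerns smooth solutions on a finite time interval, with periodic boundary conditions and with constants that depend on the solution. It does not cover shocks, stellar surfaces, or dust, for which (M) fails. Theorem \ref{thm:exact} does not use smoothness or hyperbolicity, and it continues to apply in those cases for as long as the primitive variables can be recovered. We have not carried out numerical experiments.

\end{document}
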